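\documentclass[prd,aps,a4paper,nofootinbib]{revtex4}

\usepackage{amsmath,amsfonts,amssymb,bm}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Gyroscope precession along general unbound orbits around a Kerr black hole\\
to second order in the gyroscope spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The final spin of a gyroscope scattered by a Kerr black hole is obtained in closed form through second order in its own spin, when it carries the spin-induced quadrupole moment of a black hole.
The result is exact in the mass and rotation of the central hole, and the orbit and both spins have arbitrary orientations.
It follows from an exact equivalence: in a parallel propagated frame, a timelike Kerr geodesic becomes a Newtonian orbit in the field of two centers at imaginary separation.
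Marck's angle is the azimuth of this orbit, and the spin of the gyroscope acts by changing the separation of the centers.
The equatorial and weak field limits are worked out and compared with known results.
\end{abstract}

\maketitle

\section{Introduction}

A gyroscope which flies past a black hole leaves with its spin pointing in a new direction.
Since it starts and ends in nearly flat spacetime, this change is an unambiguous observable, known as the spin holonomy or spin kick \cite{BD}.
At first order in the spin per unit mass $s$, the spin is parallel transported along a geodesic.
At order $s^2$ two more effects enter: the spin-curvature force pushes the gyroscope off the geodesic, and the tidal field exerts a torque on its spin-induced quadrupole moment.

The first order problem in the Kerr spacetime is well understood.
Marck \cite{Marck} reduced parallel transport to the quadrature of one angle.
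Bini, Geralico and Jantzen \cite{BGJ} used his frame to evaluate the total precession along unbound equatorial orbits, and later found the precession frequency along general geodesics \cite{BGJ2}.
Van de Meent \cite{vdM} integrated Marck's equation for general bound orbits.
Gonzo and Shi \cite{GS} derived the radial action at linear order in $s$ to all orders in Newton's constant $G$, and extracted the impulse and spin kick from it through order $G^6$.
The trajectory at linear order in $s$ was found analytically by Skoup\'y and Witzany \cite{SW} (see also \cite{SRID}).

Less is known at order $s^2$.
When the quadrupole moment is that of a black hole, there are enough constants of the motion for integrability \cite{CDV,Ramond}, but solving the equations was left open in Ref.~\cite{SW}.
Scattering angles can be computed to any order in $G$ for aligned spins \cite{DHLV}, in which case the spin does not precess.
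For general orientations the available results are post-Minkowskian expansions.
The highest order we know of is that of Hoogeveen, Jakobsen and Plefka \cite{HJP}, who reach $G^5$ at quadratic order in the spins.
Akpinar, Brown, Gonzo and Zeng \cite{ABGZ} survey these expansions and the symmetries which constrain them.

Here we find the spin kick at order $s^2$ to all orders in $G$ and in the Kerr parameter $a$, for every hyperbolic-like orbit and every spin direction.
The result is Eq.~\eqref{main}.
It rests on the observation that two vectors built from the principal tensor of the Kerr spacetime obey Newton's equations exactly in a parallel propagated frame.

The potential in these equations is that of Euler's two-center problem with imaginary separation, also called the Vinti potential \cite{Vinti}.
It has often been used as an analogue of the Kerr field \cite{Will,EA}, with a singular ring of radius $a$.
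The correspondence found here is instead an identity, and the ring radius is the square root of Carter's constant.
A related exact reduction of a self-dual black hole to the Coulomb problem is given in Ref.~\cite{GK}.
The idea of spin as an imaginary displacement goes back to Newman and Janis \cite{NJ}, and has been applied to scattering \cite{Vines,GOV} and to the deviation equation \cite{Kim}.
The two vectors themselves already occur in Refs.~\cite{Marck,SW}.
To our knowledge, the Newtonian equivalence \eqref{newton} and the quadratic term of Eq.~\eqref{main} are new.
The first order terms, which we need along the way, are a closed form of information contained in Refs.~\cite{Marck,GS,SW}.

\section{Spin scattering in an asymptotically flat spacetime}
\label{sec:setup}

We set $G=c=1$, with signature $(-+++)$ and
$[\nabla_\gamma,\nabla_\delta]v^\alpha=R^\alpha{}_{\beta\gamma\delta}v^\beta$.
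A prime denotes the derivative with respect to proper time $\tau$, and the labels $\pm$ refer to $\tau\to\pm\infty$.

Consider a geodesic whose 4-velocity $U$ tends to $(E,p\,\bm n_\pm)$ in asymptotically Cartesian coordinates, where $E>1$, $p=\sqrt{E^2-1}$ and $|\bm n_\pm|=1$.
At each end, directions in the rest space of a body are referred to the Cartesian axes carried there by a pure boost. These axes represent the ``fixed stars.''
Let $\{U,e_i\}$ be the parallel propagated frame which agrees with the boosted axes in the past.
The Christoffel symbols are $O(\tau^{-2})$ along the orbit, so the frame has a limit at both ends.
A vector with components $\bm v$ in this frame has components $\mathsf S\bm v$ on the future boosted axes, which defines a rotation matrix $\mathsf S$.

With the index $0$ denoting contraction with $U$, the electric and magnetic tidal tensors are
\beq
\cE_{ij}=R_{0i0j}\,,\qquad \cB_{ij}=\tfrac12\epsilon_{ikl}R_{kl0j}\,.
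\eeq
A gyroscope with spin per unit mass $\bm\sigma(\tau)$ obeys the Mathisson-Papapetrou-Dixon equations with the Tulczyjew spin condition \cite{Dixon,CDV}.
Its 4-velocity and the direction of its 4-momentum differ only at order $s^2$.
In a Fermi-Walker transported rest frame these equations state that
\beq\label{mpd}
\hbox{acceleration}=\cB\bm\sigma+O(s^2)\,,\qquad
\bm\sigma'=\kappa\,\bm\sigma\times\cE\bm\sigma+O(s^3)\,.
\eeq
Here $\kappa$ measures the spin-induced quadrupole, and $\kappa=1$ for a black hole.
Throughout, the expansion in the spin is made at fixed incoming orbital data.

Let the gyroscope have initial spin $\bm s$ and the same incoming asymptote as the geodesic.
To first order its displacement $\bm\delta$ from the geodesic satisfies
\beq\label{dev}
\bm\delta''=-\cE\bm\delta+\cB\bm s\,,\qquad \bm\delta(-\infty)=\bm\delta'(-\infty)=0\,.
\eeq
Carry the frame to the displaced world line by parallel transport along $\bm\delta$.
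By the Ricci identity it rotates there at the rate
$e_i\cdot De_j/d\tau=R_{ijk0}\delta_k=-\epsilon_{ijl}(\cB\bm\delta)_l$.
The remaining boost to the rest frame of the gyroscope has velocity $\bm\delta'=O(s)$, and changes this rate only at order $s^2$.
In this frame, therefore,
\beq\label{spineq}
\bm\sigma'=\bm s\times(\cB\bm\delta+\kappa\,\cE\bm s)+O(s^3)\,.
\eeq
The net changes of velocity and orientation are
\beq\label{wTheta}
\bm w=\bm\delta'(+\infty)\,,\qquad
\bm\Theta=-\int_{-\infty}^{\infty}(\cB\bm\delta+\kappa\,\cE\bm s)\,d\tau\,.
\eeq

Since $\bm\delta=O(\tau)$ at late times (see the Appendix), the displaced frame has the same future limit as the original one.
Conservation of energy makes $\mathsf S\bm w$ orthogonal to $\bm n_+$, so the outgoing momentum per unit mass is $p\,\bm n_++\mathsf S\bm w$.
The boosted axes belonging to this momentum are not those of the geodesic.
Passing to them adds the Thomas rotation $-(E-1)\,\bm n_+\times\delta\bm n_+$, where $\delta\bm n_+=\mathsf S\bm w/p$.
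Writing $\bm V_+=p\,\mathsf S^{-1}\bm n_+$, the final spin is
\beq\label{sout}
\bm s_+=\mathsf S\left[\bm s+\left(\bm\Theta-\frac{\bm V_+\times\bm w}{E+1}\right)\times\bm s\right]+O(s^3)\,.
\eeq
The problem is to evaluate $\mathsf S$, $\bm w$ and $\bm\Theta$.

\section{Unbound orbits of arbitrary inclination around a Kerr black hole}
\label{sec:orbits}

In Boyer-Lindquist coordinates set $z=\cos\theta$, $y=az$, $\Sigma=r^2+y^2$ and $\Delta=r^2-2Mr+a^2$, with $|a|\le M$.
Carter's orthonormal coframe for the Kerr metric is
\beq\label{carter}
\omega^0=\sqrt{\frac\Delta\Sigma}\,(dt-a\sin^2\theta\,d\phi)\,,\quad
\omega^1=\sqrt{\frac\Sigma\Delta}\,dr\,,\quad
\omega^2=\sqrt\Sigma\,d\theta\,,\quad
\omega^3=\frac{\sin\theta}{\sqrt\Sigma}\,[(r^2+a^2)d\phi-a\,dt]\,.
\eeq
Let a dot denote the derivative with respect to Mino time, $d\lambda=d\tau/\Sigma$.
A geodesic with energy $E$, axial angular momentum $L_z$ and Carter constant $K$ satisfies \cite{Carter}
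\begin{align}
\dot r^2&=R(r)=P^2-\Delta(r^2+K)=p^2r^4+2Mr^3-Ar^2+2MKr-a^2Q\,,\nonumber\\
\dot z^2&=Q-Az^2-a^2p^2z^4\,,\qquad
\dot\phi=\frac{L_z}{1-z^2}+\frac{a(2MEr-aL_z)}{\Delta}\,,\label{geo}
\end{align}
where
\beq
P=E(r^2+a^2)-aL_z\,,\qquad Q=K-(L_z-aE)^2\,,\qquad A=Q+L_z^2-a^2p^2\,.
\eeq
Introduce the combinations
\beq
H=EK+aL_z-Ea^2\,,\qquad C=A+p^2K\,,
\eeq
which obey $KC-H^2=a^2Q$. The radial and polar equations then take the form
\beq\label{sep}
\dot r^2=(r^2+K)(p^2r^2+2Mr-C)+H^2\,,\qquad
\dot y^2=(K-y^2)(C+p^2y^2)-H^2\,.
\eeq

The orbit is scattered when the largest root $r_4$ of $R$ is simple and lies outside the horizon.
At that radius $P>0$, since $U$ is future directed, and $\Delta<r_4^2$.
Hence $P(r_4)<r_4^2+K$. As $P=E(r^2+K)-H$, it follows that $H>0$.
Carter's constant always satisfies $K\ge y^2$, and Eq.~\eqref{sep} now excludes equality, so that
\beq\label{pos}
H>0\,,\qquad K>y^2
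\eeq
along every scattering orbit, including its ends.
This ensures that the formulas of Secs.~\ref{sec:newton} and \ref{sec:second} have no exceptional cases.

\subsection{Reduction to elliptic integrals}

The complete orbit occupies a finite interval $0<\lambda<\Lambda$, and we write
\beq
\av{f}=\int_0^\Lambda f\,d\lambda\,.
\eeq
The integrals we need are standard \cite{BF}.
If $Q<0$, the polar equation forces $A<0$, and then $R$ has no positive root. Thus $Q\ge0$.
Now $R(0)\le0$, $R\ge0$ on the horizon, and $R<0$ just below $r_4$.
The roots are therefore all real, $r_1<0\le r_2\le r_3<r_4$.
With $r_{ij}=r_i-r_j$, the substitution $\sin^2\varphi=r_{31}(r-r_4)/[r_{41}(r-r_3)]$ gives
\beq\label{radint}
\Lambda=g\,F(\varphi_0,k)\,,\qquad
\av{\frac1{r-c}}=\frac{g}{r_3-c}\left[F(\varphi_0,k)-\frac{r_{43}}{r_4-c}\,\Pi(\varphi_0,n_c,k)\right],
\eeq
where
\beq
g=\frac{4}{p\sqrt{r_{42}r_{31}}}\,,\quad
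k^2=\frac{r_{32}r_{41}}{r_{42}r_{31}}\,,\quad
\sin^2\varphi_0=\frac{r_{31}}{r_{41}}\,,\quad
n_c=\frac{(r_3-c)\,r_{41}}{(r_4-c)\,r_{31}}\,.
\eeq
Here $\Pi(\varphi,n,k)=\int_0^\varphi(1-n\sin^2t)^{-1}(1-k^2\sin^2t)^{-1/2}dt$ and $F(\varphi,k)=\Pi(\varphi,0,k)$.

The polar motion is $z=z_0\,{\rm cn}(\omega\lambda+u_0,k_z)$, with $u_0$ fixed by the incoming data and
\beq
\omega^2=\sqrt{A^2+4a^2p^2Q}\,,\qquad z_0^2=\frac{2Q}{\omega^2+A}\,,\qquad k_z^2=\frac{\omega^2-A}{2\omega^2}\,.
\eeq
Consequently
\beq\label{polint}
\av{\frac1{1-\nu z^2}}=\frac{1}{\omega(1-\nu z_0^2)}
\left[\Pi\left({\rm am}\,u,\frac{-\nu z_0^2}{1-\nu z_0^2},k_z\right)\right]_{u=u_0}^{u=u_0+\omega\Lambda}.
\eeq
Every bracket below follows from Eqs.~\eqref{radint} and \eqref{polint} by partial fractions, or by differentiating at $c=0$ or $\nu=0$.
Coincident poles and orbits through the axis are covered by taking limits.
In particular $\bm n_+$ is known, since its polar angles are $\theta(\Lambda)$ and $\phi(0)+\langle\dot\phi\rangle$.
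So are the asymptotic angular momenta per unit mass $\bm L_\pm$, which are the end values of
$\dot\theta\,\hat{\bm\phi}-(L_z/\sin\theta)\,\hat{\bm\theta}$.

\section{The parallel propagated frame as a Newtonian inertial frame}
\label{sec:newton}

In an orthonormal frame, associate with any 2-form $B$ the complex vector
$B_i=B_{0i}+\frac i2\epsilon_{ijk}B_{jk}$.
Lorentz transformations act on these vectors as complex rotations.
For a boost to the 4-velocity $(\gamma,\bm q)$,
\beq\label{boost}
\bm B\to\bm B_\parallel+\gamma\bm B_\perp+i\,\bm q\times\bm B\,.
\eeq
In vacuum $\cE+i\cB$ is a tensor under the same rotations.

The principal tensor of the Kerr spacetime, which is the dual of the Killing-Yano tensor, satisfies \cite{FKK}
\beq\label{cky}
h=r\,\omega^0\wedge\omega^1+y\,\omega^2\wedge\omega^3\,,\qquad
\nabla_\gamma h_{\alpha\beta}=g_{\gamma\alpha}\xi_\beta-g_{\gamma\beta}\xi_\alpha\,,
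\eeq
where $\xi=\partial_t$.
Differentiating $\xi^\flat=-dt+(2Mr/\Sigma)(dt-a\sin^2\theta\,d\phi)$ shows that $\nabla_\alpha\xi_\beta$ is the 2-form
\beq
\tfrac12d\xi^\flat=\frac{M}{\Sigma^2}\left[(r^2-y^2)\,\omega^0\wedge\omega^1-2ry\,\omega^2\wedge\omega^3\right].
\eeq
Set $\rho=r+iy$. In Carter's frame the complex vectors of $h$ and $\nabla\xi$ are $(\rho,0,0)$ and $(M/\rho^2,0,0)$.
The curvature there has the well known form $\cE+i\cB=(M/\rho^3)\,{\rm diag}(-2,1,1)$.
If $\bm W$ denotes the complex vector of $h$ in an arbitrary frame, covariance gives
\beq\label{complex}
\bm W\cdot\bm W=\rho^2\,,\qquad
(\nabla\xi)_i=\frac{MW_i}{\rho^3}=\frac{\partial\,\cU}{\partial W_i}\,,\qquad
(\cE+i\cB)_{ij}=\frac{\partial^2\cU}{\partial W_i\partial W_j}\,,
\eeq
where
\beq
\cU(\bm W)=-\frac{M}{\sqrt{\bm W\cdot\bm W}}\,,
\eeq
and the root has positive real part.

Now use the parallel propagated frame along any timelike geodesic, and define three real vectors by
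\beq
\bm W=\bm X-i\bm\ell\,,\qquad V_i=-\xi\cdot e_i\,.
\eeq
Equation \eqref{cky} gives $Dh_{\alpha\beta}/d\tau=U_\alpha\xi_\beta-U_\beta\xi_\alpha$.
Its $jk$ components say that $\bm\ell'=0$, and its $0i$ components that $\bm X'=\bm V$.
Moreover $V_i'=-U^\alpha e_i^\beta\nabla_\alpha\xi_\beta=-{\rm Re}\,\partial\,\cU/\partial W_i$.
We have thus obtained, without approximation,
\beq\label{newton}
\bm\ell'=0\,,\qquad \bm X''=-\frac{\partial\Phi}{\partial\bm X}\,,\qquad
\Phi(\bm X,\bm\ell)=-{\rm Re}\,\frac{M}{\sqrt{(\bm X-i\bm\ell)^2}}=-\frac{Mr}{\Sigma}\,.
\eeq
This is Newton's equation in the field of two masses $M/2$ at the points $\pm i\bm\ell$, with proper time as Newtonian time.
The norm $\xi\cdot\xi=-1-2\Phi$ gives the energy integral $\bm V^2+2\Phi=p^2$.

The vector $\bm\ell$ is Marck's parallel propagated Killing-Yano vector, with $\bm\ell^2=K$.
The first of Eqs.~\eqref{complex} reads
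\beq\label{Xsq}
\bm X^2=r^2+K-y^2\,,\qquad \bm X\cdot\bm\ell=-ry\,.
\eeq
Thus $r$ and $y$ are oblate spheroidal coordinates for $\bm X$, with axis $\bm\ell$ and focal ring of radius $\sqrt K$.

\subsection{The total rotation along a geodesic}

Let $\bm N=\bm X\times\bm V$ be the Newtonian angular momentum.
Let $\bm a$ be the spin per unit mass of the hole, split into parts parallel and perpendicular to $\bm n_\pm$.
The Appendix shows that, on the boosted axes at either end,
\beq\label{dict}
\bm V\to p\,\bm n_\pm\,,\qquad
\bm\ell\to\bm\ell_\pm\equiv\bm L_\pm-E\bm a_\perp-\bm a_\parallel\,,\qquad
\bm N\to E\bm L_\pm-p^2\bm a_\perp\,.
\eeq
We write $\bm V_\pm=p\hat{\bm V}_\pm$ and $\bm N_\pm$ for the limits in the parallel propagated frame, consistently with Sec.~\ref{sec:setup}.
In the past the two frames coincide, so Eq.~\eqref{dict} supplies the Newtonian incoming data $(\bm V_-,\bm N_-,\bm\ell)$.

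Axial symmetry of $\Phi$ makes $\bm N\cdot\bm\ell$ constant.
Since $\bm N_-=E\bm\ell_\perp+\bm a_\perp$, its value is
$E(K-\bm a_\parallel^2)+aL_z-E\bm a_\perp^2=H$.
By Eq.~\eqref{Xsq}, the squared distance of $\bm X$ from the axis is $(r^2+K)(K-y^2)/K$.
The azimuth $\psi$ of $\bm X$ around $\bm\ell$ therefore obeys
\beq\label{Psi}
\dot\psi=H\sqrt K\left(\frac1{K-y^2}-\frac1{K+r^2}\right),\qquad \Psi\equiv\langle\dot\psi\rangle\,.
\eeq
This is Marck's equation \cite{Marck}, which here becomes Kepler's law of areas.

At large distances, with $\hat{\bm X}=\bm X/|\bm X|$, one has $y=-\bm\ell\cdot\hat{\bm X}\,[1+O(r^{-2})]$ and $d\hat{\bm X}/d\lambda\to\bm N\times\hat{\bm X}$.
As $\hat{\bm X}\to\pm\hat{\bm V}_\pm$, we get
\beq\label{yends}
y_\pm=\mp\,\bm\ell\cdot\hat{\bm V}_\pm\,,\qquad
\dot y_\pm=\mp\,\bm\ell\cdot(\bm N_\pm\times\hat{\bm V}_\pm)\,.
\eeq
It follows that $\dot y_-^2=\bm N_-^2(K-y_-^2)-H^2$.
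Comparison with Eq.~\eqref{sep} expresses all its constants through the Newtonian data,
\beq\label{consts}
K=\bm\ell^2\,,\qquad H=\bm N_-\cdot\bm\ell\,,\qquad C=\bm N_-^2-(\bm\ell\cdot\bm V_-)^2\,.
\eeq

Let $\hat{\bm\ell}_\pm=\bm\ell_\pm/\sqrt K$, and let $\bm m_\pm$ be the unit vector along the part of $\bm n_\pm$ orthogonal to $\bm\ell_\pm$. It exists by Eq.~\eqref{pos}.
The azimuth of $\bm X$ starts from that of $-\bm m_-$ and advances by $\Psi$, so
\beq\label{Vout}
\hat{\bm V}_+=-\sqrt{1-y_+^2/K}\,\left(\cos\Psi\,\bm m_-+\sin\Psi\,\hat{\bm\ell}_-\times\bm m_-\right)-\frac{y_+}{K}\,\bm\ell\,.
\eeq
The conditions $\bm N_+\cdot\bm V_+=0$ and $\bm N_+\cdot\bm\ell=H$, together with Eq.~\eqref{yends}, give
\beq\label{Nout}
\bm N_+=\frac{H(\bm\ell+y_+\hat{\bm V}_+)+\dot y_+\,\bm\ell\times\hat{\bm V}_+}{K-y_+^2}\,.
\eeq
Finally, $\mathsf S$ must take $\bm\ell$ to $\bm\ell_+$ and $\hat{\bm V}_+$ to $\bm n_+$, and these two conditions determine it:
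\beq\label{S}
\mathsf S=\mathsf F_+\,\mathsf R_3(\pi-\Psi)\,\mathsf F_-^{T}\,.
\eeq
Here $\mathsf F_\pm$ has the columns $(\bm m_\pm,\hat{\bm\ell}_\pm\times\bm m_\pm,\hat{\bm\ell}_\pm)$, and $\mathsf R_3$ is a counterclockwise rotation about the third axis.
Note that $\bm n_+\cdot\mathsf S\bm n_-=\hat{\bm V}_+\cdot\hat{\bm V}_-$.
A spin which comes in along the velocity therefore leaves tilted from it by exactly the Newtonian deflection angle.

\section{Precession at second order in the gyroscope spin}
\label{sec:second}

For $\kappa=1$, Eqs.~\eqref{dev} and \eqref{spineq} involve the real and imaginary parts of one quantity,
\beq\label{pair}
\bm\delta''=-{\rm Re}\left[(\cE+i\cB)(\bm\delta+i\bm s)\right],\qquad
\bm\sigma'=\bm s\times{\rm Im}\left[(\cE+i\cB)(\bm\delta+i\bm s)\right].
\eeq
By Eq.~\eqref{complex}, this quantity is the variation of $\partial\,\cU/\partial\bm W$ when $\bm W$ changes by $\bm\delta+i\bm s$.
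The first equation is then the variational equation of the Newtonian problem \eqref{newton} under $\bm\ell\to\bm\ell-\bm s$.
Define
\beq\label{D}
\cD=\bm s\cdot\frac{\partial}{\partial\bm\ell}\bigg|_{\bm V_-,\,\bm N_-},
\eeq
acting on the Newtonian solution with its incoming asymptote held fixed. Define also
\beq
\bm G={\rm Im}\,\frac{\partial\,\cU}{\partial\bm W}=\frac{\partial\Phi}{\partial\bm\ell}\bigg|_{\bm X}\,,\qquad
\bm I=\int_{-\infty}^\infty\bm G\,d\tau\,.
\eeq
Equations \eqref{pair} now give $\bm\delta=-\cD\bm X$ and $\bm\sigma'=\cD\bm G\times\bm s$.
The Appendix shows that $\cD$ may be taken outside the limits and integrals in Eq.~\eqref{wTheta}, so that
\beq\label{wT}
\bm w=-\cD\bm V_+\,,\qquad \bm\Theta=\cD\bm I\,.
\eeq

The integrand of $\bm I$ does not separate in $r$ and $y$, but two symmetries of $\Phi$ allow us to evaluate it.
First, $\Phi$ is invariant under simultaneous rotations of $\bm X$ and $\bm\ell$.
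Hence $\bm N'=-\bm X\times\partial\Phi/\partial\bm X=\bm\ell\times\bm G$, and
\beq\label{Iperp}
\bm\ell\times\bm I=\bm N_+-\bm N_-\,.
\eeq
Second, $\Phi$ is homogeneous of degree $-1$ in $(\bm X,\bm\ell)$. Euler's identity and the energy integral give
\beq\label{virial}
\bm\ell\cdot\bm G=-\Phi+\bm X\cdot\bm V'=(\bm X\cdot\bm V)'+\Phi-p^2\,.
\eeq
From Eq.~\eqref{Xsq} we have $\bm X\cdot\bm V=(r\dot r-y\dot y)/\Sigma$, and the radial equation implies
\beq
\frac{d}{d\lambda}\frac{\dot r}{r}=\frac{1}{2r}\frac{dR}{dr}-\frac{R}{r^2}
=p^2r^2+Mr-\frac{MK}{r}+\frac{KC-H^2}{r^2}\,.
\eeq
Multiplying Eq.~\eqref{virial} by $\Sigma$ and eliminating $p^2r^2+Mr$ then yields
\beq
\Sigma\,\bm\ell\cdot\bm G=-\frac{d}{d\lambda}\left[\frac{y(y\dot r+r\dot y)}{r\Sigma}\right]
+\frac{KC-H^2}{r^2}-\frac{MK}{r}-p^2y^2\,.
\eeq
The square bracket is $O(1/r)$ and vanishes at both ends, while the other terms are separated.
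Combining this with Eq.~\eqref{Iperp} gives
\beq\label{I}
\bm I=\frac1K\left[\av{\frac{KC-H^2}{r^2}-\frac{MK}{r}-p^2y^2}\bm\ell-\bm\ell\times(\bm N_+-\bm N_-)\right].
\eeq

Substituting Eq.~\eqref{wT} into Eq.~\eqref{sout} we reach the main result.
\emph{For every scattering orbit with $E>1$ and $|a|\le M$, a gyroscope with $\kappa=1$ and initial spin $\bm s$ leaves with the spin}
\beq\label{main}
\boxed{\;
\bm s_+=\mathsf S\left[\bm s+\left(\cD\bm I+\frac{\bm V_+\times\cD\bm V_+}{E+1}\right)\times\bm s\right]+O(s^3)\;}
\eeq
\emph{and with momentum per unit mass $p\,\bm n_+-\mathsf S\,\cD\bm V_++O(s^2)$. The quantities $\mathsf S$, $\bm V_+$ and $\bm I$ are given in closed form by Eqs.~\eqref{S}, \eqref{Vout} and \eqref{I}.}

No differential equation remains to be solved.
The operator $\cD$ acts on the explicit vectors $\bm\ell$ and $\bm m_-$, and on the five numbers $K,H,C,y_-,\dot y_-$ of Eqs.~\eqref{yends} and \eqref{consts}, which determine $r(\lambda)$ and $y(\lambda)$.
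The closed forms may be differentiated because they also hold for all neighboring Newtonian data.
Indeed the linear map $(\bm L_-,\bm a)\mapsto(\bm N_-,\bm\ell)$ in Eq.~\eqref{dict} is invertible, so such data belong to a neighboring geodesic of a neighboring Kerr metric.
Only the region $r\ge r_4$ of that metric is used, so $|a|=M$ is no exception.

For a body with $\kappa\neq1$, such as a neutron star, one adds $-(\kappa-1)\int\cE\bm s\,d\tau$ to $\cD\bm I$.
The integrand is explicit by Eq.~\eqref{complex}, but we have not reduced this integral to elliptic integrals.

An exact check is provided by R\"udiger's invariant, the product of the spin with the Killing-Yano vector of the gyroscope itself.
It is known to be conserved through order $s^2$ when $\kappa=1$ \cite{CDV}.
By Eqs.~\eqref{cky} and \eqref{boost}, the displacement $\bm\delta$ and the boost $\bm\delta'$ change $\bm\ell$ into
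$\bm\ell+\bm\delta\times\bm V+\bm X\times\bm\delta'=\bm\ell-\cD\bm N$.
At second order our solution gives
\beq
[\bm\sigma\cdot(\bm\ell-\cD\bm N)]'=\bm\ell\cdot(\cD\bm G\times\bm s)-\bm s\cdot(\bm s\times\bm G+\bm\ell\times\cD\bm G)=0\,,
\eeq
as required.

\subsection{The equatorial limit}

Consider the orbits of Ref.~\cite{BGJ}, with $\bm L_\pm=L\bm e_z$, $L>0$ and $a$ of either sign. The Schwarzschild case is $a=0$. Then
\beq
\bm\ell=x\,\bm e_z\,,\qquad \bm N=j\,\bm e_z\,,\qquad x=L-aE\,,\qquad j=a+Ex\,,\qquad A=j^2-p^2x^2=L^2-a^2p^2\,.
\eeq
A turning point requires $A>0$. Together with $H=jx>0$ and $L=Ej-p^2x$, this shows that $j$ and $x$ are positive.
Equation \eqref{Psi} reduces to $\psi'=j/(r^2+x^2)$.
The matrix $\mathsf S$ is the rotation about $\bm e_z$ by $\Delta\phi_{\rm(gyro)}=\langle\dot\phi\rangle-\Psi$, which is the result of Ref.~\cite{BGJ}.

The Newtonian force is now central, and $u=1/|\bm X|$ obeys Binet's equation
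\beq\label{binet}
\frac{d^2u}{d\psi^2}+u=f\equiv\frac{M}{j^2}\,(1-x^2u^2)^{-3/2}\,,\qquad u(0)=0\,,\quad \frac{du}{d\psi}(0)=\frac pj\,.
\eeq
Variation of constants and an integration by parts give
\beq
\frac{du}{d\psi}=\frac pj\cos\psi+\frac{M}{j^2}\sin\psi+\int_0^\psi\sin(\psi-t)\,df(t)\,.
\eeq
The function $f$ increases up to the periastron $\psi=\Psi/2$, where the left side vanishes.
Either $\Psi/2>\pi$, or the integral is positive there and the sum of the first two terms is negative.
In both cases the deflection angle $\Delta\phi_{\rm(orb)}=\langle\dot\phi\rangle-\pi$ satisfies
\beq
\Delta\phi_{\rm(orb)}-\Delta\phi_{\rm(gyro)}=\Psi-\pi>2\arctan\frac{M}{pj}\,.
\eeq
A parallel transported spin thus always lags behind the velocity, by more than a Rutherford angle.

The derivative $\cD$ is easily made explicit for any spin $\bm s=s_z\bm e_z+\bm s_\perp$.
The part $s_z$ changes $x$ at fixed $j$ and $p$.
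The part $\bm s_\perp$ in the orbital plane leaves $K$, $H$, $C$ and $\Psi$ unchanged at first order, and excites a small oscillation $\eta=\cD y$.
This obeys $\ddot\eta=-A\eta$, and Eq.~\eqref{yends} gives
\beq
\eta(\lambda)=(\bm s\cdot\bm n_-)\cos(\sqrt A\,\lambda)+\frac{j\,s_t}{\sqrt A}\sin(\sqrt A\,\lambda)\,,
\eeq
where $s_t=\bm s\cdot\bm e_t$ and $\bm e_t=\bm e_z\times\bm n_-$.
Differentiating Eqs.~\eqref{Vout}, \eqref{Nout} and \eqref{I}, with $\eta_+=\eta(\Lambda)$, we find
\begin{align}
\cD\bm V_+&=s_z\frac{\partial\Psi}{\partial x}\,\bm e_z\times\bm V_+-\frac{\bm s\cdot\bm V_++p\,\eta_+}{x}\,\bm e_z\,,\label{eqV}\\
\cD\bm I&=-Ms_z\frac{\partial}{\partial x}\left(x\av{r^{-1}}\right)\bm e_z-M\av{r^{-1}}\bm s_\perp
-\frac{j\,\bm e_z\times(\bm s+\eta_+\hat{\bm V}_+)-\dot\eta_+\hat{\bm V}_+}{x^2}\,.\label{eqI}
\end{align}

\subsection{The weak field limit}

These expressions can be compared with post-Minkowskian results.
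Solving perturbatively Eq.~\eqref{binet} and the radial equation $d^2(r^{-1})/d\lambda^2+Ar^{-1}=M+3Mx^2r^{-2}$ gives
\begin{align}
\Psi&=\pi+\frac{2Mj}{pA}+\frac{3\pi M^2jx^2}{2A^{5/2}}+O(M^3)\,,\nonumber\\
\sqrt A\,\Lambda&=\pi+\frac{2M(A+2p^2x^2)}{pA^{3/2}}+O(M^2)\,,\qquad
\av{r^{-1}}=\frac{2p}{A}+O(M)\,.
\end{align}
Set $b=L/p$ and $v=p/E$. By Eq.~\eqref{eqV}, an aligned spin changes the deflection angle by
\beq
-s_z\frac{\partial\Psi}{\partial x}=-\frac{4Ms_z(b-av)(bv-a)}{v^2(b^2-a^2)^2}
-\frac{3\pi M^2s_z}{2}\left[\frac{E(5E^2-3)}{L^3}-\frac{a(20E^4-21E^2+3)}{L^4}+O(a^2)\right]+O(M^3)\,.
\eeq
This agrees with the test body limits of Ref.~\cite{Vines} at order $M$ and Ref.~\cite{VSB} at order $M^2$.

For an arbitrary spin direction, the terms of Eq.~\eqref{eqI} along $\bm n_-$ cancel at order $M$, leaving
\beq
\cD\bm I=\frac{2Mp\,(j^2+p^2x^2)}{A^2}\,(s_t\bm e_t-s_z\bm e_z)
=\frac Mp\left[\frac{(E+p)^2}{(b+a)^2}+\frac{(E-p)^2}{(b-a)^2}\right](s_t\bm e_t-s_z\bm e_z)\,.
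\eeq
The known leading order generating function \cite{Vines,GOV} is
$(M/p)\sum_\pm(E\pm p)^2\ln|\bm b\pm\bm n_-\times(\bm a+\bm s)|$, with $\bm b=-b\,\bm e_t$.
The part of its $\bm s$-gradient linear in $\bm s$ is exactly this vector.

\section{Concluding remarks}

The total precession found in Ref.~\cite{BGJ} for equatorial geodesics has been extended to all hyperbolic-like orbits and to the next order in the spin of the gyroscope.
For a test black hole, Eq.~\eqref{main} replaces the post-Minkowskian series for the quadratic spin kick by a finite expression in elliptic functions and integrals.
It applies to strong field orbits which wind around the hole many times, although the expansion in $s$ is not uniform at the threshold of capture.

The derivation also shows why the black hole quadrupole is special.
Only for $\kappa=1$ do the tidal torque and the differential frame dragging combine into the variation of the single vector $\bm G$, whose integral is then fixed by rotation and scale invariance.

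We have not computed the change of momentum at order $s^2$, which requires the second order displacement, and self-force effects are not included.
Equations \eqref{newton} and \eqref{pair} hold along any timelike geodesic, so they can also be applied to bound orbits and to the spin evolution in extreme mass ratio inspirals.

\appendix

\section{Behavior at infinity}

We first derive Eq.~\eqref{dict}.
In Carter's frame $U=(\gamma,\bm q)$, with
\beq
\bm q=\frac1{\sqrt\Sigma}\left(\frac{\dot r}{\sqrt\Delta}\,\hat{\bm r}+\dot\theta\,\hat{\bm\theta}
+\frac{L_z-aE\sin^2\theta}{\sin\theta}\,\hat{\bm\phi}\right),
\eeq
and $\xi=(\sqrt{\Delta/\Sigma},\,-\bm a\times\hat{\bm r}/\sqrt\Sigma)$.
Boost this frame to $U$, and split $\hat{\bm r}$ with respect to $\bm q$.
Applying Eq.~\eqref{boost} to $\rho\,\hat{\bm r}$ gives
\beq
\bm X=r(\hat{\bm r}_\parallel+\gamma\hat{\bm r}_\perp)+y\,\hat{\bm r}\times\bm q\,,\qquad
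\bm\ell=r\,\hat{\bm r}\times\bm q-y(\hat{\bm r}_\parallel+\gamma\hat{\bm r}_\perp)\,.
\eeq
In particular $\bm\ell^2=y^2+\Sigma\,|\hat{\bm r}\times\bm q|^2=K$.
As $\tau\to\pm\infty$ one has
\beq
\gamma\to E\,,\qquad \bm q\to p\,\bm n_\pm\,,\qquad \hat{\bm r}_\perp=O(r^{-1})\,,\qquad
y\,\hat{\bm r}\to\bm a_\parallel\,,\qquad r\,\hat{\bm r}\times\bm q\to\bm L_\pm-E\bm a_\perp\,,
\eeq
which gives the limit of $\bm\ell$.
Boosting $\xi$ gives $\bm V=\sqrt{\Delta/\Sigma}\,\bm q+\bm a\times\hat{\bm r}/r+O(r^{-2})$, and hence
\beq
\bm X\times\bm V=E\,r\,\hat{\bm r}\times\bm q+\hat{\bm r}\times(\bm a\times\hat{\bm r})+O(r^{-1})
\to E(\bm L_\pm-E\bm a_\perp)+\bm a_\perp\,.
\eeq
Carter's frame tends to the static spherical frame, so these are the components on the boosted axes. This proves Eq.~\eqref{dict}.

We next justify Eq.~\eqref{wT}.
Given the solution $\bm X$, seek a solution $\bm X+\bm d$ of the Newtonian problem with ring vector $\bm\ell-\varepsilon\bm s$ in the form
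\beq\label{volterra}
\bm d(\tau)=-\int_{-\infty}^\tau(\tau-t)\left[\frac{\partial\Phi}{\partial\bm X}(\bm X+\bm d,\bm\ell-\varepsilon\bm s)
-\frac{\partial\Phi}{\partial\bm X}(\bm X,\bm\ell)\right]dt\,.
\eeq
At early times $|\bm X|\sim p|t|$, while
$\partial^2\Phi/\partial\bm X^2=O(|\bm X|^{-3})$ and $\partial^2\Phi/\partial\bm X\partial\bm\ell=O(|\bm X|^{-4})$.
For large $T$ and small $\varepsilon$, the right side is therefore a contraction on a ball of bounded functions on $(-\infty,-T]$.
Its fixed point is smooth in $\varepsilon$, with $\bm d=O(\varepsilon\tau^{-2})$ and $\bm d'=O(\varepsilon|\tau|^{-3})$.
Thus $\bm V_-$ and $\bm N_-$ are unchanged.
The $\varepsilon$-derivative of Eq.~\eqref{volterra} at $\varepsilon=0$ is the integral form of Eq.~\eqref{dev}.
That equation has a unique solution by the same contraction argument, so $\bm\delta=-\cD\bm X$.

Smooth dependence on $\varepsilon$ extends to any finite time.
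At late times the perturbed orbits escape, with $|\bm X+\bm d|\ge p\tau/2$ uniformly in small $\varepsilon$.
There $\partial\bm d/\partial\varepsilon$ obeys a linear second order equation with coefficient $O(\tau^{-3})$ and source $O(\tau^{-4})$, so it is $O(\tau)$ by Gronwall's inequality.
The $\varepsilon$-derivatives of $\bm V'$ and $\bm G$ are then uniformly $O(\tau^{-2})$.
By dominated convergence, $\bm V_+=\bm V_-+\int\bm V'd\tau$ and $\bm I$ may be differentiated under the integral sign.

\end{document}
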